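# Partitioning Chordal and Chordal Bipartite Graphs into Copies of a Fixed Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-Partition problem asks whether the vertices of an input graph can be covered by vertex-disjoint copies of $H$. On subclasses of perfect graphs, it has mainly been studied for stars, paths, and cliques. We prove complexity dichotomies for three such classes. On chordal and on strongly chordal graphs, for connected $H$, the problem is polynomial-time solvable if $H$ is complete and NP-complete otherwise. On chordal bipartite graphs, it is NP-complete if $H$ is bipartite and has a component with at least three vertices, and polynomial-time solvable for every other $H$. This settles Star Partition on chordal bipartite graphs, a case left open by van Bevern et al. We also show that, for every fixed $k\ge 8$, partitioning into $k$-vertex paths is NP-complete on interval, permutation, and convex graphs.

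## 1 Introduction

Every fixed graph $H$, called the *pattern*, defines the following problem.

> **$H$-Partition**
> *Input:* An undirected graph $G$ with $n$ vertices.
> *Question:* Is there a partition of $V(G)$ into sets of size $|V(H)|$, each inducing a graph that contains $H$ as a (not necessarily induced) subgraph?

Kirkpatrick and Hell [13] proved that the problem is NP-complete if some component of $H$ has at least three vertices. All other patterns reduce to matching. We ask how this classification changes when $G$ is taken from a class of perfect graphs. Table 1 summarizes our answers.

| Class of $G$ | Earlier results | This paper |
|---|---|---|
| chordal | cliques in P [5]; stars and paths on at least three vertices NP-complete [3, 6] | NP-complete for every connected non-complete $H$ |
| strongly chordal | cliques in P [5] | NP-complete for every connected non-complete $H$ |
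| chordal bipartite | stars left open in [3] | NP-complete for every bipartite $H$ with a component of order at least 3 |
| interval | $P_3$ in P [3]; Min $P_k$-Partition NP-hard with $k$ in the input [1] | $P_k$ NP-complete for every fixed $k\ge8$ |
| permutation, convex | Min $P_k$-Partition NP-hard with $k$ in the input [1] | $P_k$ NP-complete for every fixed $k\ge8$ |

*Table 1: The complexity of $H$-Partition. Min $P_k$-Partition asks for a partition into as few paths as possible, each with at most $k$ vertices.*

**Motivation.** Van Bevern et al. [3] mapped the complexity of Star Partition, the case $H=K_{1,s}$, across subclasses of perfect graphs. They found efficient algorithms for all stars on bipartite permutation graphs and for $P_3=K_{1,2}$ on interval graphs.

The natural next classes are chordal bipartite and strongly chordal graphs. Both have totally balanced neighborhood matrices, which lets greedy algorithms solve many matching and covering problems on them. One would like to know whether the algorithms for stars extend to these classes, and whether other patterns are easy there.

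**Related work.** Dahlhaus and Karpinski [5] showed that partitioning into cliques of a given size is polynomial-time solvable on chordal graphs. The corresponding packing problem is NP-complete there for cliques on at least three vertices [10].

Van Bevern et al. [3] proved that $P_3$-Partition is NP-complete on chordal graphs by triangulating a construction of Dyer and Frieze [8]. They also proved hardness for larger stars on split graphs. Duginov, Malyshev, and Mokeev [6] obtained hardness results for longer paths on chordal and split graphs. On planar graphs, general patterns were studied by Berman et al. [2]. Jansen's work on mutual exclusion scheduling [12] implies hardness for cliques on at least six vertices in permutation graphs.

When $k$ is part of the input, Min $P_k$-Partition is NP-hard on chordal bipartite graphs [14], and on convex and trivially perfect graphs [1]. The last result covers interval and permutation graphs. These results say nothing about a fixed $k$.

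**Our contributions.** Our main results are two dichotomies.

- Cliques are the only connected patterns that are tractable on chordal graphs, unless P = NP. This remains true on strongly chordal graphs (Theorem 1).
- On chordal bipartite graphs, the Kirkpatrick–Hell classification holds unchanged for all bipartite patterns (Theorem 2).

In particular, Star Partition is NP-complete on both strongly chordal and chordal bipartite graphs for every fixed $s\ge2$. Under the Exponential Time Hypothesis, none of the hard cases can be solved in $2^{o(n)}$ time.

One reduction proves both theorems. Its gadgets are cut out of $H$ along a smallest separator, and the minimality of this separator controls how copies of $H$ can be placed. As in [3], one vertex set is turned into a clique to obtain chordality.

We also show that the interval graph algorithm of [3] cannot be extended to all fixed paths unless P = NP (Theorem 3). We do not determine the complexity of Star Partition on permutation graphs, which is also asked for in [3].

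**Preliminaries.** A solution of $H$-Partition is an *$H$-partition*, and its parts are *tiles*. In each tile we fix a spanning copy of $H$. A *separator* of a connected graph is a vertex set whose deletion leaves at least two components. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Sets are *nested* if they form a chain under inclusion. All our problems clearly belong to NP.

A list $L$ of numbers *dominates* a list $L'$ of the same length if their entries can be paired so that each entry of $L$ is at least its partner. Equivalently, for every $t$, the list $L$ has at least as many entries $\ge t$ as $L'$ has.

**Article outline.** Section 2 presents the common reduction. Section 3 treats chordal and strongly chordal graphs, Section 4 treats chordal bipartite graphs, and Section 5 treats interval, permutation, and convex graphs. Each class is defined in its own section.

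## 2 A reduction for all patterns

### 2.1 A selection problem

We reduce from a problem whose constraints all lie along one linear order. This will keep the neighborhoods in our graphs nested.

> **Pair Selection**
> *Input:* Integers $a_i\ge b_i\ge c_i\ge d_i\ge0$ for $1\le i\le N$, and a list $\Delta$ of $2N$ nonnegative integers.
> *Question:* Can one choose, for each $i$, either $(a_i,d_i)$ or $(b_i,c_i)$, so that the $2N$ chosen numbers dominate $\Delta$?

**Lemma 1.** *There is a polynomial-time reduction from 3-SAT to Pair Selection in which $N$ is linear in the length of the formula.*

*Proof.* Replace every occurrence of a literal $\ell$ by a new variable $w$, and add the clause $(\ell\vee\neg w)$. This preserves satisfiability. Number the clauses $1,\dots,M$, listing first the modified original clauses and then the new clauses, grouped by $\ell$.

Every literal now occurs in a set of consecutive clauses, and the two literals of a variable occur in disjoint sets. For the $i$-th variable, write these two sets as integer intervals $(d_i,c_i]$ and $(b_i,a_i]$ with
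$$0\le d_i\le c_i\le b_i\le a_i\le M.$$
An empty set is written as $(0,0]$.

Choosing $(a_i,d_i)$ stands for making the literal with interval $(b_i,a_i]$ true. Choosing $(b_i,c_i)$ stands for making the other literal true. Let $\beta(t)$ be the number of entries $\ge t$ in the list $b_1,d_1,\dots,b_N,d_N$. For every choice and every $1\le t\le M$, the number of chosen numbers that are $\ge t$ equals
$$\beta(t)+(\text{number of true literals in clause }t).$$

The list $b_1,d_1,\dots,b_N,d_N$ contains a zero, because some literal occurs in clause 1. Obtain $\Delta$ from this list by replacing one zero by $M$. Then $\Delta$ has $\beta(t)+1$ entries $\ge t$ for $1\le t\le M$, and no entry larger than $M$. Hence a choice dominates $\Delta$ exactly if every clause contains a true literal. ∎

### 2.2 The construction

Let $H$ be a connected pattern with $r$ vertices. We treat two settings simultaneously.

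- In the *chordal setting*, $H$ is not complete. Every subset of $V(H)$ is called *admissible*.
- In the *bipartite setting*, $H$ is bipartite and $r\ge3$. A subset is *admissible* if it lies within one color class.

In both settings $H$ has an admissible separator. In the first, take all vertices except two nonadjacent ones. In the second, take a smallest color class.

Let $\kappa\ge1$ be the minimum size of an admissible separator. Let $m$ be the minimum order of a component of $H-S$, taken over all admissible separators $S$ of size $\kappa$. Fix such a separator $S$ for which $H-S$ has a component with vertex set $X$ of size $m$. Fix a vertex $x\in X$, and put $Y=V(H)\setminus(S\cup X)$. Since $m\le |Y|$, we have
$$m<r/2\qquad\text{and}\qquad 1\le |X|,|Y|<r-\kappa. \tag{1}$$

Obtain $H^*$ from $H$ by adding all edges inside $S\cup X$ and all edges inside $S\cup Y$. In the bipartite setting, add only those edges that join the two color classes. The graph $H^*$ has no edge between $X$ and $Y$, and all vertices of $S$ have the same neighbors in $X\cup Y$.

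**Construction 1.** Given an instance of Pair Selection, we build a graph $G$ from *connectors* and *blocks*. Some vertices of each block are *ports*. The only edges leaving a block join its ports to connectors.

1. For each $i$, create four sets $A_i,B_i,C_i,D_i$ of $\kappa$ connectors each. Their members have the *values* $a_i,b_i,c_i,d_i$, respectively. The set $J$ of all connectors is a clique in the chordal setting and an independent set in the bipartite setting.

2. For each $i$, create four *selection blocks*: copies $X_i,X_i'$ of $H^*[X]$ and copies $Y_i,Y_i'$ of $H^*[Y]$. Their ports are the copies of the neighbors of $S$ in $H^*$. Join
   - the ports of $X_i$ to $A_i\cup B_i$,
   - the ports of $Y_i$ to $A_i\cup C_i$, and
   - the ports of $X_i'$ and $Y_i'$ to $A_i\cup B_i\cup C_i\cup D_i$.

3. For each entry $t$ of $\Delta$, create $\kappa$ *demand blocks* with *demand* $t$, each a copy of $H^*-x$. Their ports are the copies of the neighbors of $x$ in $H^*$. Join these ports to all connectors of value at least $t$. For a demand block $Z$, write $S_Z$ and $Y_Z$ for its copies of $S$ and $Y$.

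For example, if $H=P_3$, then $\kappa=m=1$. Each selection block is then a single vertex, and each demand block is an edge with one port.

The number of vertices of $G$ is
$$4\kappa N+2(r-\kappa)N+2\kappa N(r-1)=r\,(2N+2\kappa N). \tag{2}$$

In the bipartite setting, the ports of each block lie in one color class of the copied graph. So $G$ is bipartite, and we color it so that $J$ lies in one class.

### 2.3 Correctness

The choice of $\kappa$ and $m$ enters the proof through the following observation.

**Observation 1.** *Let $T$ be a tile in $G$, and let $F\subseteq T$ be contained in $J$ or in some set $S_Z$. Suppose that $T\setminus F$ splits into two nonempty sets with no edge between them. Then $|F|\ge\kappa$. If $|F|=\kappa$, then each of the two sets has at least $m$ vertices.*

*Proof.* The set $F$ separates the copy of $H$ in $T$, and each of the two sets is a union of the resulting components. It remains to check that $F$ is admissible in the bipartite setting. There, $F$ lies in one color class of $G$. Since $H$ is connected, $F$ also lies in one color class of the copy. ∎

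**Lemma 2.** *The graph $G$ has an $H$-partition if and only if the Pair Selection instance is a yes-instance.*

*Proof.* Suppose first that some choice dominates $\Delta$. If $(a_i,d_i)$ is chosen, form the tiles
$$B_i\cup X_i\cup Y_i'\qquad\text{and}\qquad C_i\cup X_i'\cup Y_i.$$
If $(b_i,c_i)$ is chosen, form the tiles
$$A_i\cup X_i\cup Y_i\qquad\text{and}\qquad D_i\cup X_i'\cup Y_i'.$$
Each of these sets induces $H^*$, with the connectors in the role of $S$.

For each chosen number, $\kappa$ connectors of that value remain. They can be assigned bijectively to the demand blocks so that each value is at least the corresponding demand. Each demand block together with its connector induces $H^*$. This completes an $H$-partition.

Conversely, consider an $H$-partition of $G$. We determine its structure in five steps.

*Step 1: Each demand block has a tile of its own.* Let $Z$ be a demand block, and let $T$ be a tile meeting $Y_Z$. The set $Y_Z$ contains no ports, and all its outside neighbors lie in $S_Z$. Since $|S_Z\cup Y_Z|=r-m<r$, the tile $T$ has a vertex outside $S_Z\cup Y_Z$. Observation 1 with $F=T\cap S_Z$ therefore gives $S_Z\subseteq T$.

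Consequently only one tile meets $Y_Z$. We call it the *demand tile* $T_Z$. It contains $S_Z\cup Y_Z$. By (1), this set has more than $r/2$ vertices, so different demand blocks have different demand tiles. Each $T_Z$ contains a connector, because it is connected and $|Z|=r-1$.

*Step 2: Counting connectors.* By (2), there are $2N$ other tiles. We call them *selection tiles*.

We claim that each selection tile $T$ contains at least $\kappa$ connectors. If $T$ meets two blocks, this follows from Observation 1 with $F=T\cap J$. Otherwise, $T$ meets at most one block. It has fewer than $r-\kappa$ vertices in that block: this follows from (1) for a selection block, and only $m-1$ vertices of a demand block $Z$ lie outside $S_Z\cup Y_Z$. So the claim holds in this case too.

There are $2\kappa N$ demand tiles, and
$$|J|=4\kappa N=2\kappa N\cdot1+2N\cdot\kappa.$$
Hence every demand tile has exactly one connector, and every selection tile has exactly $\kappa$.

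*Step 3: The demand tiles.* Suppose that $T_Z$ meets a block other than $Z$. Its only connector then separates $T_Z\cap Z$ from the remaining vertices of the tile. By Observation 1, we get $\kappa=1$, and there are at least $m$ such remaining vertices. Thus
$$|T_Z|\ge(r-m)+1+m>r,$$
a contradiction.

So $T_Z$ consists of $Z$ and one connector. This connector has a neighbor in $Z$, and therefore its value is at least the demand of $Z$.

*Step 4: The selection tiles.* By Steps 2 and 3, each selection tile $T$ consists of $\kappa$ connectors and $r-\kappa$ vertices of selection blocks. Let $W$ be a block met by $T$. Let $F$ be the set of connectors of $T$ that have a neighbor in $W$.

By (1), $|(T\cap W)\cup F|<r$. So $F$ separates $T\cap W$ from a nonempty remainder of $T$, and Observation 1 gives $|F|=\kappa$. Thus *every connector of $T$ has a neighbor in every block met by $T$*.

In particular, all connectors and blocks met by $T$ have the same index $i$. The four selection blocks of index $i$ have $2(r-\kappa)$ vertices in total. They are therefore covered by exactly two tiles, which use $2\kappa$ of the $4\kappa$ connectors of index $i$. The other $2\kappa$ connectors lie in demand tiles. We call them *exported*.

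*Step 5: Reading off a choice.* Fix $i$. There are two cases.

- One tile meets both $X_i$ and $Y_i$. By Step 4, its connectors lie in $(A_i\cup B_i)\cap(A_i\cup C_i)=A_i$. So all of $A_i$ is used, and the exported connectors lie in $B_i\cup C_i\cup D_i$. Their values are dominated by $\kappa$ copies of $b_i$ together with $\kappa$ copies of $c_i$. We choose $(b_i,c_i)$.

- No tile meets both blocks. Then one of the two tiles meets $X_i$, and the other meets $Y_i$. By Step 4, neither contains a connector from $D_i$, so all of $D_i$ is exported. The exported values are dominated by $\kappa$ copies of $a_i$ together with $\kappa$ copies of $d_i$. We choose $(a_i,d_i)$.

By Step 3, the values of all exported connectors dominate the list consisting of $\kappa$ copies of $\Delta$. Hence $\kappa$ copies of the chosen list dominate $\kappa$ copies of $\Delta$. Counting the entries $\ge t$ for each $t$ and dividing by $\kappa$ shows that the chosen list dominates $\Delta$. ∎

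The next observation will place $G$ in the required graph classes.

**Observation 2.** *Delete all block vertices that are not ports. Then delete the ports one at a time: first those of all blocks $X_i$ and $Y_i$, then those of all blocks $X_i'$ and $Y_i'$, and finally those of the demand blocks. Whenever a port is about to be deleted, the connectors adjacent to it have nested neighborhoods outside $J$.*

*Proof.* Connectors in the same set $A_i$, $B_i$, $C_i$, or $D_i$ have the same neighbors outside $J$. A connector in $A_i$ is adjacent to all ports of the selection blocks of index $i$, and it has the largest value among the connectors of that index. So its neighborhood outside $J$ contains that of every connector in $B_i\cup C_i$. This proves the claim for the ports of $X_i$ and $Y_i$.

Once these ports are gone, all connectors of index $i$ have the same neighbors in selection blocks. Their neighborhoods in demand blocks are nested according to value. This proves the claim for $X_i'$ and $Y_i'$.

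Finally, when only ports of demand blocks remain, the neighborhoods of all connectors are nested according to value. ∎

## 3 Chordal and strongly chordal graphs

A graph is *chordal* if it has no induced cycle of length at least four. A chordal graph is *strongly chordal* if every even cycle of length at least six has a chord whose ends are at odd distance on the cycle.

A vertex $v$ is *simple* if the sets $N[u]$ for $u\in N[v]$ are nested. Farber [9] proved that a graph is strongly chordal if and only if it can be reduced to the empty graph by repeatedly deleting a simple vertex.

**Theorem 1.** *Let $H$ be a connected graph. If $H$ is complete, then $H$-Partition is polynomial-time solvable on chordal graphs. Otherwise, it is NP-complete even on strongly chordal graphs.*

### 3.1 Complete patterns

The tractable case is due to Dahlhaus and Karpinski [5]. We include a short proof for completeness.

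**Lemma 3.** *$K_r$-Partition is polynomial-time solvable on chordal graphs.*

*Proof.* Compute a perfect elimination ordering $v_1,\dots,v_n$, that is, an ordering in which the later neighbors of each vertex form a clique. We use the following property. If $v_i$ is joined to a later vertex $w$ by a path whose inner vertices all precede $v_i$, then $v_i$ is adjacent to $w$. Indeed, the earliest inner vertex of such a path can always be bypassed.

Call the first vertex of a tile its *leader*. Start with $L=\emptyset$. For $i=1,\dots,n$, test by bipartite matching whether every vertex of $\{v_1,\dots,v_i\}\setminus L$ can be assigned to an earlier neighbor in $L$, with at most $r-1$ vertices assigned to each member of $L$. If not, add $v_i$ to $L$. At the end, accept if $|L|=n/r$.

If the algorithm accepts, then each member of $L$ receives exactly $r-1$ later neighbors. This gives a $K_r$-partition.

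Now suppose that a $K_r$-partition exists. We show by induction that, after step $i$, some partition has exactly the members of $L$ as its leaders among $v_1,\dots,v_i$. Take such a partition for step $i-1$. If the test for $v_i$ fails, then $v_i$ is a leader of this partition. So the only case to consider is that the test succeeds although $v_i$ is a leader.

The partition assigns the vertices of $\{v_1,\dots,v_{i-1}\}\setminus L$ to their leaders. Since the test succeeds, this assignment has an augmenting path from $v_i$ to some $u\in L$ whose tile contains a vertex $w$ later than $v_i$. By the property above, $w$ is adjacent to $v_i$.

Reassign the vertices along the path, and move $w$ from the tile of $u$ to the former tile of $v_i$. That tile now consists of later neighbors of $v_i$, so it is a clique. Every other changed tile consists of a member of $L$ and $r-1$ of its later neighbors. The new partition is as required. ∎

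### 3.2 Non-complete patterns

**Lemma 4.** *In the chordal setting, the graph $G$ of Construction 1 is strongly chordal.*

*Proof.* We delete simple vertices until nothing remains.

Let $Z$ be a demand block. The vertices of $Y_Z$ have closed neighborhood $S_Z\cup Y_Z$. The vertices of $S_Z$ all have the same closed neighborhood, which contains this set. Hence the vertices of $Y_Z$ are simple, and we delete them one by one.

Every block is now a clique consisting only of ports. Delete the ports in the order of Observation 2. When a port $v$ is about to be deleted, the remaining vertices of its block all have closed neighborhood $N[v]$. Since $J$ is a clique, the closed neighborhood of every connector adjacent to $v$ contains $N[v]$. These closed neighborhoods are nested by Observation 2. So $v$ is simple.

What remains is the clique $J$, whose vertices are simple. ∎

*Proof of Theorem 1.* Lemma 3 covers complete patterns. For every other connected pattern, Lemmas 1, 2, and 4 give a polynomial-time reduction from 3-SAT to $H$-Partition on strongly chordal graphs. ∎

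## 4 Chordal bipartite graphs

A graph is *chordal bipartite* if it is bipartite and has no induced cycle of length at least six. For this class we classify all patterns, connected or not.

**Theorem 2.** *On chordal bipartite graphs, $H$-Partition is NP-complete if $H$ is bipartite and has a component with at least three vertices. For every other $H$, it is polynomial-time solvable.*

Connected patterns are handled by the bipartite setting of Construction 1.

**Lemma 5.** *In the bipartite setting, the graph $G$ of Construction 1 is chordal bipartite.*

*Proof.* We have already seen that $G$ is bipartite. Call a vertex *removable* if its neighbors have nested open neighborhoods. A removable vertex lies on no induced cycle of length at least six, because its two neighbors on such a cycle would have incomparable neighborhoods. It thus suffices to delete removable vertices until nothing remains.

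Let $Z$ be a demand block. First delete the vertices of $Y_Z$ that have the same color as $S_Z$. Their neighbors lie in $Y_Z$ and all have the same neighborhood. Then delete the rest of $Y_Z$. The neighbors of these vertices form $S_Z$, whose members also have equal neighborhoods.

Every block now induces a complete bipartite graph, possibly with an empty side, and its ports form one side. The ports of a block have equal neighborhoods. Hence all remaining block vertices that are not ports are removable, and we delete them.

At this point the ports are adjacent only to connectors, and $J$ is independent. By Observation 2, the ports can be deleted as removable vertices. Only isolated vertices are left. ∎

To pass to disconnected patterns, we follow Kirkpatrick and Hell [13] and add disjoint parts that accommodate the other components. These parts must be chosen inside our graph class.

*Proof of Theorem 2.* If $H$ is not bipartite, then no tile exists. If all components of $H$ have at most two vertices, then one only has to check that $|V(H)|$ divides $n$ and that $G$ has a sufficiently large matching.

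Now let $H$ be bipartite, and let $r\ge3$ be the largest order of a component. For each component $F$, let $\mathcal T(F)$ be the set of chordal bipartite graphs, up to isomorphism, that contain $F$ as a spanning subgraph. This set is nonempty, since it contains a complete bipartite graph.

Among the components of order $r$, choose $H_1$ so that $\mathcal T(H_1)$ is minimal under inclusion. Call a component $F$ *principal* if $\mathcal T(F)=\mathcal T(H_1)$, and let $\mu$ be the number of principal components. For every other component $F$, fix a graph
$$G_F\in\mathcal T(F)\setminus\mathcal T(H_1).$$
Such a graph exists because $F$ has smaller order or, if it has order $r$, by the minimality of $\mathcal T(H_1)$.

By Lemmas 1, 2, and 5, $H_1$-Partition is NP-hard on chordal bipartite graphs. Let $G$ be an instance with $rq$ vertices. Let $G'$ be the disjoint union of $\mu$ copies of $G$ and of $q$ copies of $G_F$ for each non-principal component $F$. Then $G'$ is chordal bipartite and has $q\,|V(H)|$ vertices.

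An $H_1$-partition of $G$ is also an $F$-partition for every principal component $F$. It therefore yields an $H$-partition of $G'$.

Conversely, an $H$-partition of $G'$ contains $\mu q$ disjoint copies of principal components. Each of them is connected, and its $r$ vertices induce a graph in $\mathcal T(H_1)$. None of them lies in a copy of some $G_F$, since $G_F$ has at most $r$ vertices and does not belong to $\mathcal T(H_1)$. They thus partition the $\mu$ copies of $G$. Hence $G$ has an $H_1$-partition. ∎

Taking $H=K_{1,s}$ in Theorems 1 and 2 resolves the chordal bipartite case left open in [3, Figure 1].

**Corollary 1.** *For every fixed $s\ge2$, Star Partition is NP-complete on chordal bipartite graphs and on strongly chordal graphs.*

For fixed $H$, dynamic programming over vertex subsets solves $H$-Partition in $2^n n^{O(1)}$ time. In our reductions, the number of vertices is linear in the length of the formula, by Lemma 1 and (2). The Exponential Time Hypothesis implies that 3-SAT cannot be solved in time subexponential in that length [11]. This gives a matching lower bound, up to the constant in the exponent.

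**Corollary 2.** *Under the Exponential Time Hypothesis, none of the NP-complete cases of Theorems 1 and 2 can be solved in $2^{o(n)}$ time.*

## 5 Interval, permutation, and convex graphs

An *interval graph* is the intersection graph of intervals on a line. A *permutation graph* is the intersection graph of straight segments connecting two parallel lines. A bipartite graph is *convex* if one color class can be ordered so that the neighbors of each vertex of the other class are consecutive.

**Theorem 3.** *For every fixed $k\ge8$, $P_k$-Partition is NP-complete on interval graphs, on permutation graphs, and on convex graphs. Consequently, Min $P_k$-Partition is NP-hard on these classes for every fixed $k\ge8$.*

We reduce from the following problem, which Dürr, Guíñez, and Matamala [7] proved to be NP-hard.

> **3-Color Tomography**
> *Input:* Nonnegative integers $h_c(i)$ and $v_c(j)$ for colors $c\in\{1,2,3\}$, rows $1\le i\le p$, and columns $1\le j\le q$. They satisfy $\sum_c h_c(i)=q$, $\sum_c v_c(j)=p$, and $\sum_i h_c(i)=\sum_j v_c(j)$.
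> *Question:* Can the cells of a $p\times q$ grid be colored so that color $c$ appears exactly $h_c(i)$ times in each row $i$ and exactly $v_c(j)$ times in each column $j$?

A color will be encoded by the position at which one vertex cuts a path into two pieces. A summation argument then turns inequalities between endpoints into equalities. Arguments of this kind are familiar from reductions such as those of Bodlaender and Jansen [4].

**Construction 2.** Create the following disjoint paths, called *pieces*.

- For each row $i$ and color $c$, create $h_c(i)$ *left pieces* of *rank* $i$, each with $c$ vertices.
- For each column $j$ and color $c$, create $v_c(j)$ *right pieces* of rank $j$, each with $k-1-c$ vertices.

For each cell $(i,j)$, create a connector $z_{ij}$. Its *range* consists of the left pieces of rank at most $i$ and the right pieces of rank at most $j$.

Give the pieces disjoint zones on a line. The left pieces come first, in nonincreasing order of rank. The right pieces follow, in nondecreasing order of rank. The range of $z_{ij}$ then occupies consecutive zones. Let $I_{ij}$ be an interval that covers these zones and meets no other zone.

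We complete the graph in one of three ways.

1. *Interval version.* Represent each piece by intervals inside its zone, and represent $z_{ij}$ by $I_{ij}$.

2. *Permutation version.* Mark the zones on two parallel lines, and represent each piece by segments inside its zone. Represent $z_{ij}$ by a segment from the left end of $I_{ij}$ on the upper line to the right end of $I_{ij}$ on the lower line. Among the segments of the pieces, it crosses exactly those in its range.

3. *Convex version.* Number the vertices of each piece along the path, starting from 1. Join $z_{ij}$ to all odd-numbered vertices of the pieces in its range. Order the odd-numbered vertices by zone, and within each zone along the path. Every connector and every even-numbered vertex then has consecutive neighbors.

All three versions have the following properties, and we use no others. Deleting the connectors leaves the disjoint union of the pieces. A connector is adjacent to an end vertex of every piece in its range, and it has no neighbor in any other piece.

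*Proof of Theorem 3.* There are $pq$ connectors, $pq$ left pieces, and $pq$ right pieces. For each color, the numbers of left and right pieces agree. So the graph has $kpq$ vertices.

Suppose that a valid coloring exists. Assign to each cell $(i,j)$ of color $c$ its own left piece of rank $i$ with $c$ vertices and its own right piece of rank $j$ with $k-1-c$ vertices. Together with $z_{ij}$, these two pieces contain a path on $k$ vertices. This gives a $P_k$-partition.

Conversely, consider a $P_k$-partition. Every piece has fewer than $k$ vertices, so every tile contains a connector. Since there are $pq$ tiles, each contains exactly one.

Deleting one vertex from a path leaves at most two components, so each tile meets at most two pieces. There are $2pq$ pieces to cover. Hence every tile meets exactly two pieces, and every piece meets exactly one tile. Each tile therefore consists of a connector and two entire pieces from its range.

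The orders of these two pieces sum to $k-1$. Since $k\ge8$, we have
$$3<\frac{k-1}{2}<k-4.$$
Left pieces have at most $3$ vertices, and right pieces have at least $k-4$. Thus each tile contains one left piece, say with $c$ vertices, and one right piece with $k-1-c$ vertices. We give the cell of its connector the color $c$.

The left piece in the tile of $z_{ij}$ has rank at most $i$. The ranks of all left pieces sum to $q\sum_{i=1}^p i$, and so do the row indices of all connectors. Therefore this rank is exactly $i$ in every tile. In the same way, the right piece in the tile of $z_{ij}$ has rank exactly $j$. It follows that color $c$ appears $h_c(i)$ times in row $i$ and $v_c(j)$ times in column $j$.

For the last statement, note that an $n$-vertex graph has a $P_k$-partition exactly if it can be partitioned into at most $n/k$ paths with at most $k$ vertices each. ∎

## 6 Conclusion

We have classified $H$-Partition for all connected patterns on chordal and strongly chordal graphs, and for all patterns on chordal bipartite graphs. Three questions are not answered by our results.

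1. What is the complexity of Star Partition on permutation graphs for fixed $s\ge3$, as asked in [3]? Construction 2 does not apply, because deleting the center of such a star leaves more than two components.
2. What is the complexity of $P_k$-Partition on interval graphs for $4\le k\le7$?
3. Which disconnected patterns are tractable on chordal graphs? Disjoint unions of cliques of different sizes seem to need different gadgets.
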